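\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Fiedler--Stull Bound for Pinned Distance Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiedler and Stull bounded the Hausdorff dimension of the pinned distance sets of an analytic set $E\subseteq\R^2$ in terms of the Hausdorff and packing dimensions of $E$, and obtained full dimension when these two numbers are close. We give a short proof of their theorem, including its two-set form and its bound on the exceptional pins. The proof uses neither Kolmogorov complexity nor a radial projection theorem. Apart from basic properties of dimension, it needs only Frostman's lemma, the $L^2$ form of Marstrand's projection theorem, and the Hardy--Littlewood maximal inequality.
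\end{abstract}

\maketitle

\section{Introduction}

The distance set of $E\subseteq\R^2$ \emph{pinned} at a point $x$ is
\[
\Delta_xE=\{|x-y|:y\in E\}.
\]
Falconer's problem \cite{Fal} asks whether $\dim_H(E)>1$ forces $\bigcup_{x\in E}\Delta_xE$ to have positive length. A recent preprint of OpenAI \cite{OAI} answers this for compact sets (see also \cite{BIY}), but that statement does not concern an individual pin. Guth, Iosevich, Ou and Wang \cite{GIOW} found a pin with a distance set of positive length when $\dim_H(E)>\frac54$. Closer to dimension one, lower bounds for $\dim_H(\Delta_xE)$ were given by Keleti and Shmerkin \cite{KS}, Liu \cite{Liu} and Stull \cite{Stull}, among others. Shmerkin \cite{Shm} obtained full dimension when $\dim_H(E)=\dim_P(E)>1$.

Our subject is the main theorem of Fiedler and Stull \cite{FS}, which involves both dimensions. Write
\[
\Phi(d,D)=d\left(1-\frac{(D-1)(D-d)}{2D^2+(2-4d)D+d^2+d-2}\right).
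\]

\begin{thm}[{\cite[Theorem 1]{FS}}]\label{thm:main}
Suppose $E\subseteq\R^2$ is analytic, $1<d<\dim_H(E)$ and $D=\dim_P(E)$. For all $x\in E$ outside a set of Hausdorff dimension at most $d$,
\[
\dim_H(\Delta_xE)\geq\min\{1,\Phi(d,D)\}.
\]
The right side equals $1$ whenever
\begin{equation}\label{eq:golden}
D\leq\frac{(3+\sqrt5)d-1-\sqrt5}{2}.
\end{equation}
\end{thm}

The minimum with $1$ is left implicit in \cite{FS}; it matters only in the range \eqref{eq:golden}. Two extreme choices of the parameters give simpler bounds.

\begin{cor}[{\cite[Corollaries 2 and 3]{FS}}]\label{cor:main}
In the same setting, $\dim_H(\Delta_xE)\geq\min\{1,\frac{d(4-d)}{5-d}\}$ for $x\in E$ outside a set of dimension at most $d$, and $\dim_H(\Delta_xE)\geq\frac{D+1}{2D}$ for $x\in E$ outside a set of dimension at most $1$.
\end{cor}

The pins may also be taken from a second set, which need not be measurable.

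\begin{thm}[{\cite[Theorem 5]{FS}}]\label{thm:two}
Let $1<d<2$ and $d\leq D\leq2$. Suppose $X,Y\subseteq\R^2$ have packing dimension at most $D$, and $Y$ is analytic with $\dim_H(Y)\geq d$. Then $\dim_H(\Delta_xY)\geq\min\{1,\Phi(d,D)\}$ for all $x\in X$ outside a set of Hausdorff dimension at most $d$. This bound equals $1$ under \eqref{eq:golden}.
\end{thm}

The proof is easiest to follow if the exponents of $X$ and $Y$ are kept apart, a possibility noted in \cite[Section 4.3]{FS}. Given $1<d_x\leq D_x\leq2$, $1<d_y\leq D_y\leq2$ and $0<\tau\leq1$, put
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa=\min\left\{1,\ 2\tau,\ \frac{d_x+(D_x-1)\tau}{D_x},\ d_y-(D_y-d_y)\tau\right\},\\
\sigma=\frac{\kappa+(1-\kappa)d_y}{2-\kappa}.
\end{gathered}
\end{equation}
Note that $0<\kappa\leq1$.

\begin{thm}\label{thm:general}
Suppose $Y\subseteq\R^2$ is analytic with $\dim_H(Y)\geq d_y$ and $\dim_P(Y)\leq D_y$, and $X\subseteq\R^2$ is any set with $\dim_P(X)\leq D_x$. Then $\dim_H(\Delta_xY)\geq\sigma$ for all $x\in X$ outside a set of Hausdorff dimension at most $d_x$.
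\end{thm}

The function $\Phi$ appears when $\tau$ balances the last two entries in the minimum defining $\kappa$.

We know of no earlier proof of Theorem \ref{thm:main} in its whole range other than the original one. Iosevich and Yavicoli \cite{IY}, building on the complexity estimates of \cite{Stull,FS}, separated $d_x$ from $d_y$ when $D_x=D_y=2$, and improved the bounds in that case. Gan, Liu and Wu \cite{GLW} obtained positive length under a different condition on the two dimensions.

The proof in \cite{FS} rests on point-to-set principles, oracle constructions, complexity lemmas from \cite{LS,Stull}, and Orponen's radial projection theorem \cite{Orp}. It organizes the scales with five colors of intervals. Here two applications of Markov's inequality replace the complexity theory, and a maximal function argument replaces the radial projection theorem. The choice of scales also becomes shorter, because we keep only one fact about the pins: the relevant strips of width $\delta$ have mass at most about $\delta^\kappa$. The scales for the distance estimate can then be read off from the running minima of a single function, and the resulting sum telescopes.

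The geometric plan is that of Stull \cite{Stull} and Fiedler and Stull \cite{FS}: prove a projection estimate at the pin, and apply it to perpendicular bisectors. The exponent $(dr+(D-1)t)/D$ in Lemma \ref{lem:pinchain} and the slope $\kappa_0$ in Section \ref{sec:sets} also come from \cite{FS}. The quantity $g_1$ below, and the removal of bad pairs on each interval of scales, follow Keleti and Shmerkin \cite{KS}. Running minima are the device of Riesz's rising sun lemma, and related selections of scales occur in \cite[Section 4]{GLW} and \cite{BIY}. For an earlier instance of replacing complexity arguments by classical ones, see Orponen \cite{OrpLS}.

Section \ref{sec:prelim} sets up the notation and proves three general lemmas. Section \ref{sec:proj} bounds the mass of strips, and Section \ref{sec:dist} uses this to bound the mass of annuli. Section \ref{sec:sets} passes from measures to sets and chooses $\tau$.

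\section{Preliminaries}\label{sec:prelim}

\subsection{Classical tools}

Besides the mass distribution principle and the $L^2$ boundedness of the Hardy--Littlewood maximal operator on $\R$, we use three standard facts.
\begin{itemize}
\item[(F1)] An analytic set of Hausdorff dimension greater than $d$ contains the support of a compactly supported probability measure $\lambda$ with $\lambda(B(z,\delta))=O(\delta^d)$, uniformly in $z$ and $\delta$ \cite[Appendix B]{BP}.
\item[(F2)] A set of packing dimension less than $D$ is covered by countably many compact sets of upper box dimension less than $D$ \cite[Chapter 5]{Mat}.
\item[(F3)] Let $\lambda$ be a finite compactly supported measure on $\R^2$ with $\iint|z-w|^{-1}\,d\lambda(z)\,d\lambda(w)<\infty$. For almost every $\theta\in S^1$, its image under $z\mapsto z\cdot\theta$ has a density $\lambda_\theta$, and $\int_{S^1}\|\lambda_\theta\|_2^2\,d\theta<\infty$ \cite[Theorem 9.7]{Mat}.
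\end{itemize}

\subsection{Measures and profiles}

Logarithms have base $2$. The scales $n,q,r,s,t,u,v$ are nonnegative integers, and intervals of scales consist of integers. An \emph{$s$-square} is a half-open dyadic square of side $2^{-s}$. We write $Q_s(z)$ for the $s$-square containing $z$, and $3Q$ for the union of $Q$ and its eight neighbors. The line through $x$ and $y$ is $\ell_{xy}$.

Let $1<d\leq D\leq2$. A probability measure with compact support in $[0,1)^2$ has \emph{type $(d,D)$} if every $s$-square has mass $O(2^{-ds})$ and only $O(2^{Ds})$ of the $s$-squares have positive mass.

Until the end of Section \ref{sec:dist}, we fix the parameters in \eqref{eq:kappa}, a measure $\nu$ of type $(d_x,D_x)$, and a measure $\mu$ of type $(d_y,D_y)$, with disjoint supports. Implicit constants depend only on these data. The finest scale under consideration is $n\geq2$, and $A\lessapprox B$ means $A\leq n^{O(1)}B$. Sets of pairs $(x,y)$ are measured by $\nu\times\mu$. All sets that we discard are defined by inequalities between Borel functions.

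Let $\lambda$ be either measure, and let $(d,D)$ be its type. Call $z\in\spt\lambda$ \emph{typical} if
\[
\lambda(Q_v(z))\geq n^{-4}\max\{2^{-Dv},\,4^{u-v}\lambda(3Q_u(z))\}\qquad\text{for all }0\leq u\leq v\leq n.
\]
For fixed $u$ and $v$, the $v$-squares violating this have total mass $O(n^{-4})$. Indeed, only $O(2^{Dv})$ of them have positive mass, each $u$-square contains $4^{v-u}$ of the $v$-squares, and $\sum_Q\lambda(3Q)\leq9$ over the $u$-squares $Q$. So the atypical points have mass $O(n^{-2})$.

The \emph{profile} of a typical point $z$ is $f(s)=-\log\lambda(Q_s(z))$, for $0\leq s\leq n$. It satisfies $f(0)=0$ and
\begin{gather}
ds-O(1)\leq f(s)\leq Ds+O(\log n),\label{eq:cone}\\
f(v)-f(u)\leq2(v-u)+O(\log n)\qquad(u\leq v).\label{eq:lip}
\end{gather}
For $0<\alpha\leq1$, define the \emph{gain} of an interval $[u,v]$ at $z$ by
\[
g_\alpha(u,v)=\min_{u\leq s\leq v}\bigl(f(s)-f(u)+\alpha(v-s)\bigr).
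\]

\subsection{Three lemmas}

The first lemma is a ``thin tubes'' property in the language of \cite{OSW}. As in \cite{Orp}, it comes from a comparison with orthogonal projections. The comparison is easy here because both measures have dimension greater than one.

\begin{lem}\label{lem:thin}
There is a Borel set $\Omega\subseteq\spt\nu\times\spt\mu$ of positive measure with the following property. If a strip $T$ of width $\delta$ contains both points of some pair in $\Omega$, then $\mu(T)+\nu(T)=O(\delta)$.
\end{lem}

\begin{proof}
Parametrize oriented lines $\{z:z\cdot\theta=c\}$ by $(\theta,c)\in S^1\times\R$, and set
\[
M(\theta,c)=\sup_{\delta>0}\ \delta^{-1}(\mu+\nu)\{z:|z\cdot\theta-c|<\delta\}.
\]
Since $d_x,d_y>1$, (F3) applies to $\mu+\nu$. The maximal inequality then gives $M\in L^2(S^1\times\R)$.

Let $\omega$ be the image of $\nu\times\mu$ under $(x,y)\mapsto\ell_{xy}$. If the parameters of $\ell_{xy}$ are within $\delta$ of $(\theta,c)$, then both $x$ and $y$ lie in $\{z:|z\cdot\theta-c|<3\delta\}$. Hence
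\[
\frac{\omega(B((\theta,c),\delta))}{\pi\delta^2}\leq3M(\theta,c)^2.
\]
The densities on the left converge weakly to $\omega$ as $\delta\to0$, and the right side is integrable. Thus $\omega$ is absolutely continuous, and so $M(\ell_{xy})<\infty$ for almost every pair.

Take $\Omega=\{(x,y)\in\spt\nu\times\spt\mu:M(\ell_{xy})\leq K\}$ with $K$ large. The supports are separated, so if $T$ contains a pair $(x,y)\in\Omega$, then $T\cap[0,1)^2$ lies within $O(\delta)$ of $\ell_{xy}$. Its mass is therefore $O(K\delta)$.
\end{proof}

The second lemma is a local form of Kaufman's energy argument \cite{Kau}.

\begin{lem}\label{lem:local}
Let $z$ be typical for $\lambda$, let $0\leq u\leq v\leq n$, and let $S$ be a jointly measurable random subset of $Q_u(z)$. Suppose that
\[
\mathbb P(w\in S)\lessapprox2^{-\alpha(v-s)}\qquad\text{whenever }u\leq s<v\text{ and }|w-z|\geq2^{-s-1}.
\]
Then $\lambda(S)\lessapprox2^{-g_\alpha(u,v)}\lambda(Q_u(z))$ with probability at least $1-n^{-4}$.
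\end{lem}

\begin{proof}
Sort the points $w\in Q_u(z)$ by the largest $s\in[u,v]$ with $w\in3Q_s(z)$. Either $s=v$ or $|w-z|\geq2^{-s-1}$, and in both cases $\mathbb P(w\in S)\lessapprox2^{-\alpha(v-s)}$. Since $z$ is typical, $\lambda(3Q_s(z))\leq n^42^{-f(s)}$. By Fubini's theorem,
\[
\mathbb E\,\lambda(S)\lessapprox\sum_{s=u}^v2^{-f(s)-\alpha(v-s)}\lessapprox2^{-g_\alpha(u,v)}\lambda(Q_u(z)).
\]
Now apply Markov's inequality.
\end{proof}

The third lemma, a form of Kraft's inequality, multiplies such estimates. A \emph{chain} is a list of intervals $[u_1,v_1],\dots,[u_k,v_k]$ with $0\leq u_1\leq v_1\leq u_2\leq\dots\leq v_k\leq n$. Given a Borel set $\Gamma$ of typical points, let $\Gamma_v$ be the union of the $v$-squares meeting $\Gamma$, and put
\[
\rho_{u,v}(z)=\frac{\lambda(\Gamma_v\cap Q_u(z))}{\lambda(Q_u(z))}>0\qquad(z\in\Gamma_u).
\]

\begin{lem}\label{lem:product}
Suppose that each $z\in\Gamma$ has a chain of at most $k$ intervals, which may depend on $z$, such that $\prod_i\rho_{u_i,v_i}(z)\leq\eta$. Then $\lambda(\Gamma)\leq n^{O(k)}\eta$.
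\end{lem}

\begin{proof}
Fix one chain, and let $P_j=\prod_{i\leq j}\rho_{u_i,v_i}$, with $P_0=1$ and $v_0=0$. The functions $P_j$ and $P_{j-1}$ are constant on each $u_j$-square of $\Gamma_{u_j}$. Summing over these squares gives
\[
\int_{\Gamma_{v_j}}\frac{d\lambda}{P_j}=\int_{\Gamma_{u_j}}\frac{d\lambda}{P_{j-1}}\leq\int_{\Gamma_{v_{j-1}}}\frac{d\lambda}{P_{j-1}}\leq\dots\leq1.
\]
So the points of $\Gamma$ at which the product along this chain is at most $\eta$ have mass at most $\eta$. There are $n^{O(k)}$ chains.
\end{proof}

\section{Projection theorem}\label{sec:proj}

Lemma \ref{lem:thin} controls the pins paired with $y$ in a strip that contains $y$. In this section we control them in a strip of width about $\delta$ that may miss $y$ by as much as $\delta^\tau$.

\begin{thm}\label{thm:proj}
There is a set $\Omega_n'\subseteq\Omega$, with $\Omega\setminus\Omega_n'$ of measure $O(n^{-2})$, such that the following holds. For every $y$, every $1\leq r\leq n$ and every line $\ell$ with $\dist(y,\ell)\leq2^{-\tau r}$,
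\[
\nu\{x:(x,y)\in\Omega_n',\ \dist(x,\ell)\leq9\cdot2^{-r}\}\lessapprox2^{-\kappa r}.
\]
\end{thm}

\subsection{Choosing the scales at the pin}

\begin{lem}\label{lem:pinchain}
Let $x$ be typical for $\nu$, write $(d,D)=(d_x,D_x)$, and let $1\leq t\leq r\leq n$. There is a chain of $O(r/t)$ intervals in $[0,r]$, each with $v_i-u_i\leq t$, whose gains at $x$ satisfy
\[
\sum_ig_1(u_i,v_i)\geq\min\left\{r,\ 2t,\ \frac{dr+(D-1)t}{D}\right\}-O(\log n).
\]
\end{lem}

\begin{proof}
Put $h(s)=f(s)-s$, so that
\[
g_1(u,v)=(v-u)-\Bigl(h(u)-\min_{[u,v]}h\Bigr).
\]
Call $s\in[0,r]$ \emph{stable} if it minimizes $h$ on the window $W(s)=[s,\min\{s+t,r\}]$. We have $h(0)=0$ and $h\geq-O(1)$. So if an interval in $[0,r]$ of length at most $t$ starts at $0$ or at a stable point, then its gain equals its length up to $O(1)$.

Let $u$ be the last stable point in $[0,r-t]$, or $0$ if there is none. If $u\geq t$, the chain $[0,t],[u,u+t]$ gains $2t-O(1)$, and we are done.

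Suppose $u<t$. Start at $q_0=u+1$ and, while $q_i$ is not stable, let $q_{i+1}$ minimize $h$ on $W(q_i)$. The values $h(q_i)$ strictly decrease, so $q_{i+2}>q_i+t$. After $O(r/t)$ steps we stop at a stable point $q>u$, and $q>r-t$ by the choice of $u$. Consider the two chains
\[
[0,q_0],\ [q_0,q_1],\ \dots,\ [q,r]\qquad\text{and}\qquad[0,u],\ [u,\min\{u+t,q\}],\ [q,r].
\]
All their intervals have length at most $t$. Let $G_1$ and $G_2$ be their total gains. The first sum telescopes, and \eqref{eq:cone} gives
\[
G_1\geq r-h(q_0)+h(q)-O(1)\geq r-(D-1)u+(d-1)q-O(\log n).
\]
If $q\leq u+t$, then $G_2\geq r-O(1)$. Otherwise $G_2\geq r-q+u+t-O(1)$, and so
\begin{align*}
D\max\{G_1,G_2\}&\geq G_1+(D-1)G_2\\
&\geq Dr-(D-d)q+(D-1)t-O(\log n).
\end{align*}
Since $q\leq r$, this is at least $dr+(D-1)t-O(\log n)$.
\end{proof}

\subsection{Proof of the projection theorem}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
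Let $C$ be a large constant depending only on the distance between the supports. For $(x,y)\in\Omega$ and $0\leq u\leq v\leq n$, set
\[
S_{u,v}(x,y)=\{w\in Q_u(x):\dist(w,\ell_{xy})\leq C2^{-v}\},
\]
and let this set be empty for $(x,y)\notin\Omega$.

Fix a typical $x$ and choose $y$ at random according to $\mu$. If $|w-x|\geq2^{-s-1}$ and $w\in S_{u,v}(x,y)$, then
\[
\dist(y,\ell_{xw})=\frac{|y-x|}{|w-x|}\dist(w,\ell_{xy})=O(2^{s-v}).
\]
Thus the pair $(x,y)\in\Omega$ lies in a strip of width $O(2^{s-v})$ that does not depend on $y$. By Lemma \ref{lem:thin}, this has probability $O(2^{s-v})$. Lemma \ref{lem:local} now shows that
\begin{equation}\label{eq:tube}
\nu(S_{u,v}(x,y))\lessapprox2^{-g_1(u,v)}\nu(Q_u(x))
\end{equation}
outside a set of $y$ of mass at most $n^{-4}$. Let $\Omega_n'$ consist of the pairs in $\Omega$ for which $x$ is typical and \eqref{eq:tube} holds for all $u\leq v\leq n$. We have discarded measure $O(n^{-2})$.

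Given $y$, $r$ and $\ell$ as in the statement, let $\Gamma$ be the set of $x$ whose mass we must bound, and let $t=\lceil\tau r\rceil$. Take $x\in\Gamma$. The separated points $x$ and $y$ are both within $O(2^{-t})$ of $\ell$, so the angle between $\ell$ and $\ell_{xy}$ is $O(2^{-t})$.

Suppose $u\leq v\leq r$ and $v-u\leq t$, and let $w\in\Gamma_v\cap Q_u(x)$. Both $w$ and $x$ are within $O(2^{-v})$ of $\ell$, and $|w-x|=O(2^{-u})$. Hence
\[
\dist(w,\ell_{xy})=O(2^{-v}+2^{-u-t})=O(2^{-v}).
\]
The constant here depends only on the separation of the supports, and this is the constant we take for $C$. Therefore $\Gamma_v\cap Q_u(x)\subseteq S_{u,v}(x,y)$, and \eqref{eq:tube} gives $\rho_{u,v}(x)\lessapprox2^{-g_1(u,v)}$.

By Lemma \ref{lem:pinchain} and \eqref{eq:kappa}, each $x\in\Gamma$ has a chain of $O(1)$ such intervals with total gain at least $\kappa r-O(\log n)$. Lemma \ref{lem:product} yields $\nu(\Gamma)\lessapprox2^{-\kappa r}$.
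\end{proof}

\section{Dimension of distance measures}\label{sec:dist}

We now repeat the argument with annuli in place of strips and with the roles of the two points exchanged. Profiles and gains in this section are taken at $y$, with respect to $\mu$. Call $[u,v]\subseteq[0,n]$ \emph{admissible with exponent $\alpha$} if
\[
\alpha=1\text{ and }v-u\leq u,\qquad\text{or}\qquad\alpha=\kappa\text{ and }\tau(v-u)\leq u.
\]

\subsection{Distances on admissible intervals}

Put
\[
A_{u,v}(x,y)=\bigl\{w\in Q_u(y):\bigl||x-w|-|x-y|\bigr|\leq3\cdot2^{-v}\bigr\}.
\]

\begin{lem}\label{lem:annulus}
There is a set $\Omega_n''\subseteq\Omega$, with $\Omega\setminus\Omega_n''$ of measure $O(n^{-2})$, such that for every $(x,y)\in\Omega_n''$ the point $y$ is typical and
\[
\mu(A_{u,v}(x,y))\lessapprox2^{-g_\alpha(u,v)}\mu(Q_u(y))
\]
whenever $[u,v]$ is admissible with exponent $\alpha$.
\end{lem}

\begin{proof}
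Fix a typical $y$ and an admissible interval with its exponent. Choose $x$ at random according to $\nu$. Let $S=A_{u,v}(x,y)$ if $(x,y)\in\Omega_n'$, and let $S$ be empty otherwise.

Suppose $w\in Q_u(y)$ and $|w-y|\geq2^{-s-1}$, where $u\leq s<v$. Put $r=v-s$, and let $\ell$ be the perpendicular bisector of $y$ and $w$. Then $\dist(y,\ell)\leq2^{-u}$. Moreover, $w\in S$ implies
\[
\dist(x,\ell)=\frac{\bigl||x-w|^2-|x-y|^2\bigr|}{2|w-y|}\leq\frac{2\sqrt2\cdot3\cdot2^{-v}}{2^{-s}}\leq9\cdot2^{-r}.
\]
For the first kind of admissible interval, $r\leq u$. Both $x$ and $y$ are then within $9\cdot2^{-r}$ of $\ell$, and Lemma \ref{lem:thin} gives $\mathbb P(w\in S)=O(2^{-r})$. For the second kind, $\tau r\leq u$, and Theorem \ref{thm:proj} gives $\mathbb P(w\in S)\lessapprox2^{-\kappa r}$.

Thus Lemma \ref{lem:local} applies in both cases. To obtain $\Omega_n''$, remove from $\Omega_n'$ the pairs with $y$ atypical, and the exceptional pairs for each of the $O(n^2)$ choices of $(u,v,\alpha)$.
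\end{proof}

\subsection{Choosing the scales for the distance}

\begin{lem}\label{lem:distchain}
Every typical $y$ has a chain of $O(\log n)$ admissible intervals, with exponents $\alpha_i$, such that
\[
\sum_ig_{\alpha_i}(u_i,v_i)\geq\sigma n-O(\log^2n).
\]
\end{lem}

\begin{proof}
Write $(d,D)=(d_y,D_y)$ and $p(s)=f(s)-\kappa s$. Let $R$ be the set of $u\in[0,n]$ that minimize $p$ on $[u,n]$; in particular $n\in R$. We compare gains with the increments of
\begin{equation}\label{eq:psi}
\psi(s)=\frac{\kappa s+(1-\kappa)f(s)}{2-\kappa}=f(s)-\frac{p(s)}{2-\kappa}=\kappa s+\frac{1-\kappa}{2-\kappa}\,p(s).
\end{equation}

\emph{Short steps.} Let $u\in R$ and $u<v\leq\min\{2u,n\}$, so that $[u,v]$ is admissible with exponent $1$. Take $s\in[u,v]$. The first expression in \eqref{eq:psi} and \eqref{eq:lip} give $v-s\geq\psi(v)-\psi(s)-O(\log n)$. The second expression and $p(s)\geq p(u)$ give $f(s)-f(u)\geq\psi(s)-\psi(u)$. Adding these,
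\[
g_1(u,v)\geq\psi(v)-\psi(u)-O(\log n).
\]

\emph{Gaps.} Let $u<v$ be consecutive elements of $R$. A minimizer of $p$ on $[u+1,n]$ belongs to $R$, and so lies in $[v,n]$. Consequently
\begin{equation}\label{eq:gap}
p(v)\leq p(u+1)\leq p(u)+O(\log n).
\end{equation}
With \eqref{eq:cone}, this gives $(d-\kappa)(v-u)\leq(D-d)u+O(\log n)$. Since $d-\kappa>0$ and $(D-d)\tau\leq d-\kappa$, we get $v-u\leq u/\tau+O(\log n)$. So $v'=\min\{v,u+\lfloor u/\tau\rfloor\}$ differs from $v$ by $O(\log n)$, and $[u,v']$ is admissible with exponent $\kappa$. We have
\[
g_\kappa(u,v')=\kappa(v'-u)\geq\psi(v)-\psi(u)-O(\log n).
\]
The equality holds because $u\in R$. The inequality follows from \eqref{eq:gap} and the third expression in \eqref{eq:psi}.

\emph{Summation.} Start at $u_1=\min R$. This point minimizes $p$ on $[0,n]$, so $p(u_1)\leq0$. By \eqref{eq:cone}, $u_1=O(1)$, and hence $\psi(u_1)\leq\kappa u_1=O(1)$. Given $u_i<n$, take a short step to the last point $u_{i+1}$ of $R\cap(u_i,2u_i]$ if there is one. Otherwise cross the gap to the next point $u_{i+1}$ of $R$. Then $u_{i+2}>2u_i$, so we reach $n$ in $O(\log n)$ steps. The corresponding admissible intervals form a chain with total gain at least $\psi(n)-O(\log^2n)$. Finally, $\psi(n)\geq\sigma n-O(1)$ by \eqref{eq:cone}.
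\end{proof}

\subsection{Main theorem for measures}

\begin{thm}\label{thm:measures}
There is a point $x\in\spt\nu$ with $\dim_H(\Delta_x(\spt\mu))\geq\sigma$.
\end{thm}

\begin{proof}
Fix $x$ and a real interval $I$ of length $2^{-n}$, and let
\[
\Gamma=\{y:(x,y)\in\Omega_n'',\ |x-y|\in I\}.
\]
For $y\in\Gamma$ and $u\leq v\leq n$ we have $\Gamma_v\cap Q_u(y)\subseteq A_{u,v}(x,y)$, because $2^{-n}+\sqrt2\cdot2^{-v}\leq3\cdot2^{-v}$. Lemma \ref{lem:annulus} therefore gives $\rho_{u,v}(y)\lessapprox2^{-g_\alpha(u,v)}$ on admissible intervals. Applying Lemma \ref{lem:product} to the chains of Lemma \ref{lem:distchain}, we obtain
\begin{equation}\label{eq:mass}
\mu(\Gamma)\leq2^{-\sigma n+O(\log^2n)}.
\end{equation}

Since $\sum n^{-2}<\infty$, the set $\bigcap_{n\geq n_0}\Omega_n''$ has positive measure for large $n_0$. Choose $x$ for which its section $G\subseteq\spt\mu$ has $\mu(G)>0$. The image of $\mu|_G$ under $y\mapsto|x-y|$ is a nonzero measure on $\Delta_x(\spt\mu)$. By \eqref{eq:mass}, it gives mass at most $2^{-\sigma n+O(\log^2n)}$ to every interval of length $2^{-n}$ with $n\geq n_0$. The mass distribution principle finishes the proof.
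\end{proof}

\section{Dimensions of pinned distance sets}\label{sec:sets}

\subsection{From measures to sets}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose the theorem fails. By countable stability, there is $0<\beta<\sigma$ such that
\[
Z=\{x\in X:\dim_H(\Delta_xY)<\beta\}
\]
has Hausdorff dimension greater than $d_x$. Decrease $d_y$ slightly, and increase each of $D_x,D_y$ slightly unless it equals $2$. Since $\sigma$ is continuous in the parameters, we can keep $\sigma>\beta$.

By (F2), or trivially if $D_x=2$, the set $X$ is covered by countably many compact sets $X_j$, each meeting $O_j(2^{D_xs})$ of the $s$-squares. Cover $Y$ by compact sets $Y_j$ in the same way, with exponent $D_y$. Some $Y\cap Y_j$ has dimension greater than $d_y$, so (F1) gives a measure $\mu$ with exponent $d_y$ and compact support in $Y\cap Y_j$.

Let $\mathcal H^\beta_\infty$ denote Hausdorff content, and put
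\[
B=\{x\in\R^2:\mathcal H^\beta_\infty(\Delta_x(\spt\mu))=0\}\supseteq Z.
\]
An open cover of the compact set $\Delta_x(\spt\mu)$ remains a cover when $x$ moves slightly. The content is thus upper semicontinuous in $x$, and $B$ is Borel. Some $B\cap X_j$ has dimension greater than $d_x$, so (F1) gives a measure $\nu$ with exponent $d_x$ and compact support in $B\cap X_j$.

Neither measure has atoms, so we may restrict them to disjoint closed balls of positive mass and renormalize. After a common similarity they have types $(d_y,D_y)$ and $(d_x,D_x)$. Theorem \ref{thm:measures} then provides $x\in B$ with $\dim_H(\Delta_x(\spt\mu))\geq\sigma>\beta$, contradicting the definition of $B$.
\end{proof}

\subsection{The choice of parameters}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:two} and Corollary \ref{cor:main}]
Take $d_x=d_y=d$ and $D_x=D_y=D$, and set
\[
N=D(D-d)+D-1>0,\qquad\tau_0=\frac{d(D-1)}{N},\qquad\kappa_0=\frac{d(2D-d-1)}{N}.
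\]
Substitution gives
\[
\kappa_0=\frac{d+(D-1)\tau_0}{D}=d-(D-d)\tau_0,
\]
and $\kappa_0\leq2\tau_0$ because $d>1$. Apply Theorem \ref{thm:general} with $\tau=\min\{1,\tau_0\}$. If $\tau_0\leq1$, these relations show that $\kappa=\min\{1,\kappa_0\}$. If $\tau_0>1$, they show that $\kappa_0>1$ and that all four entries in \eqref{eq:kappa} are at least $1$. So $\kappa=\min\{1,\kappa_0\}$ in both cases.

If $\kappa_0\geq1$, then $\sigma=1$. Otherwise
\[
\sigma=d-\frac{d-\kappa_0}{2-\kappa_0}=d-\frac{d(D-1)(D-d)}{2N-d(2D-d-1)}=\Phi(d,D).
\]
Finally,
\begin{gather*}
\Phi(d,D)-1=\frac{(2-d)(\kappa_0-1)}{2-\kappa_0},\\
N(1-\kappa_0)=(D-1)^2-3(D-1)(d-1)+(d-1)^2.
\end{gather*}
Since $\kappa_0\leq d<2$ and $D\geq d$, the conditions $\Phi(d,D)\geq1$ and $\kappa_0\geq1$ are both equivalent to $D-1\leq\frac{3+\sqrt5}{2}(d-1)$, which is \eqref{eq:golden}. This proves Theorem \ref{thm:two}.

Theorem \ref{thm:main} is the case $X=Y=E$. For the first part of the corollary, use Theorem \ref{thm:two} with $D=2$ and note that $\Phi(d,2)=\frac{d(4-d)}{5-d}$. For the second, take $d_k\downarrow1$. Since $\Phi(d_k,D)\to\frac{D+1}{2D}$, a pin violating this bound is exceptional for every sufficiently large $k$. Such pins form a set of dimension at most $1$.
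\end{proof}

\begin{remark}
Taking $\tau=1$, $D_x=2$ and $d_x\downarrow1$ in Theorem \ref{thm:general} also recovers \cite[Theorem 6]{FS}: if $Y$ is analytic, $\dim_H(Y)>1$ and $\dim_P(Y)\leq2\dim_H(Y)-1$, then $\dim_H(\Delta_xY)=1$ outside a set of pins of dimension at most $1$. The separate results of \cite{FS} on the packing dimension of $\Delta_xE$ and on regular pin sets (Theorems 4 and 7 there) are not treated here.
\end{remark}

\end{document}
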